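\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsthm}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GG}{\mathcal{G}}

\begin{document}
\title{Derandomizing Network Coding: Explicit Universal Codes for Linear
Multiple-Access Channels and Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In network-coded multiple access, and in multi-source network coding
generally, a sink node observes linear combinations of the packets of
several users. Random linear codes attain the cut-set bound in this
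setting with high probability. We give explicit deterministic codes that
attain it with zero error, although no transmitter knows the channel or
the topology. Each node evaluates a polynomial whose exponents lie in a
band reserved for that node. On the $L$-user linear multiple-access
channel, the code is decoded in quasi-linear time from every sequence of
transfer matrices that meets the cut-set bound, at a cost of $L-1$ symbols
per packet. On every wired or linear wireless network with $n$ nodes and
$M$ packet receptions, it achieves a fraction $1-\epsilon$ of the cut-set
region with packets of $O(nM/\epsilon)$ symbols. With an explicit outer
code, it also corrects adversarial errors up to the network Singleton
bound. When the sink knows the network, this takes time polynomial in all
parameters, including the number of sources. When it does not, the same
holds for any fixed gap to capacity and any fixed number of errors.
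\end{abstract}

\section{Introduction}

Suppose that $L$ users transmit one packet each per timeslot to a common
sink node. With physical-layer network coding (PNC) \cite{zhang06,nazer11},
the sink recovers a few linear combinations of the packets in each slot.
The users cannot predict which combinations these will be. Network-coded
multiple access (NCMA) \cite{lu14,you15} adds a message code, so that the
sink can recover all the messages from the combinations of many slots.

An ideal message code would be rateless, independent of the channel,
decodable as soon as the cut-set bound permits, and fast. Random linear
codes have the first three properties with high probability, but Gaussian
elimination is too slow for real-time NCMA \cite{you15}. Yang, Liew, You
and Chen \cite{yang14} proposed linearly-coupled (LC) fountain codes, which
are decoded in linear time. Their degree distributions are optimized for
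given channel statistics, and reach about $95\%$ to $99\%$ of the sum
capacity in examples with two and three users.

As noted in \cite{yang14}, such coupling arises whenever several sources
share a coded network. The standard solution there is again random linear
coding \cite{ho06,adt11}, now at every node. This raises a general
question. \emph{Is there one explicit rule, efficient and independent of the
topology, that achieves the cut-set bound on every network?} We show that
there is. The idea is already visible with two users.

\subsection{An Example with Two Users}

Let users A and B have $K\geq3$ input packets each, over a field of
characteristic two. Suppose that the sink obtains one packet of A, one
packet of B, and $2K-2$ sums, all in different slots. The cut-set bound is
satisfied. Yet decoding fails if both users employ the same Reed--Solomon
code. Indeed, some nonzero codeword vanishes in the two uncoupled slots,
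and adding it to both transmissions changes nothing at the sink.

Now let A encode its message as a polynomial $P_{\rm A}$ with exponents in
$[0,k)$. Let B use a polynomial $P_{\rm B}$ with exponents in $[W,W+k)$,
where $W\geq k$. A packet consists of the values at $T$ consecutive powers
of a primitive element $\gamma$. Suppose that nonzero $P_{\rm A}$ and
$P_{\rm B}$ make all $2K$ received packets vanish, and consider
\[
 x^{-W}\bigl(P_{\rm A}(x)P_{\rm B}(\gamma x)-P_{\rm A}(\gamma x)P_{\rm B}(x)\bigr).
\]
This polynomial has degree at most $2k-2$. It is nonzero, because
$P_{\rm A}$ and $P_{\rm B}$ have different degrees. Each received packet
supplies $T-1$ of its roots, \emph{whichever combination was received}.
For $k=(T-1)K$ there are too many roots. The case where only one polynomial
is nonzero is ordinary Reed--Solomon decoding. So the messages are
determined, and only one symbol per packet has been given up.

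\subsection{Paper Contributions}

We call the resulting codes \emph{banded Reed--Solomon (BRS) codes}. All
our encoders and decoders are deterministic, and all guarantees hold in the
worst case.

\begin{enumerate}
\item \emph{Multiple access} (Theorem~\ref{thm:mac}). With $T-L+1$ message
symbols per input packet, a BRS code is decodable from every sequence of
transfer matrices satisfying the cut-set bound. No extra packet is needed.
For fixed $L$, decoding takes polylogarithmic time per received symbol.

\item \emph{Networks} (Theorem~\ref{thm:net}). Let each relay interpolate
the packets it receives by a polynomial in its own band, and transmit other
values of that polynomial. This rule achieves a fraction $1-\epsilon$ of
the multi-source cut-set region, at all sinks of all networks of a given
size, with packets of polynomial length. It covers wired networks and
wireless networks with broadcast and PNC.

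\item \emph{Adversarial errors} (Theorems~\ref{thm:outer} and
\ref{thm:err}). We construct a multi-source rank-metric code of polynomial
length, together with a polynomial-time decoder. Combined with the relay
rule, it corrects $z$ corrupted packets whenever every cut has $2z$ packets
to spare. For wired networks this is the capacity region.
\end{enumerate}

To our knowledge, no explicit topology-independent network code with
polynomial packet length was previously known to achieve the cut-set bound
on all networks. Nor was multi-source error correction up to this bound
known with complexity polynomial in the number of sources.

\subsection{Other Related Works}

The deterministic algorithms of \cite{jaggi05,harvey05} design a network
code from the whole topology. Ho, Jaggi, Vyetrenko and Xia \cite{ho11} gave
distributed zero-error codes, whose complexity is exponential for general
networks. Gabidulin codes \cite{silva08} and linearized Reed--Solomon codes
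\cite{mpk19} give deterministic guarantees for a single source. Dikaliotis
\emph{et al.} \cite{dika11} found the capacity region of multi-source
networks with adversarial errors. Their efficient codes use one field
extension per source, so that the packet length is exponential in the
number of sources. They use random coding inside the network, and their
sink need not know the network. Sparse codes for PNC-based random access
are studied in \cite{yang15}.

Our tools come from algebraic list decoding. A single user of a BRS code
sends a folded Reed--Solomon codeword \cite{gr08}. Counting the roots of a
folded Wronskian is the method of Guruswami and Kopparty \cite{gk16} for
subspace designs. Such designs reproduce many properties of random linear
codes \cite{cz25,bcdz25}. The closest idea is due to Chatterjee, Ghosh,
Gurjar, Raj and Thierauf \cite{cggrt26}, who used subspace designs to
certify Hall's condition and put bipartite matching in NC. Earlier
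derandomizations of this kind were quasi-polynomial \cite{gt17}.
Theorems~\ref{thm:mac} and \ref{thm:net} are results in the same spirit for
cut-set conditions. What we add is the assignment of bands and the
interpolating relay, which turn the whole network into a single root count.
The first step of our error decoder adapts the linear-algebraic method of
\cite{gw13}. The second uses algorithms for noncommutative rank
\cite{iqs18,hh21}.

\section{Problem Formulation}

Fix a base field $\ff_q$, and let $\ff=\ff_Q$ be an extension with
primitive element $\gamma$. A packet is a vector in $\ff^T$. We write
$[n]=\{1,\dots,n\}$, and $\ff[x]_{<k}$ for the polynomials of degree less
than $k$. For a polynomial $P$ and a set $I$ of integers, let
$P[I]=(P(\gamma^t))_{t\in I}$. We say that $P$ \emph{vanishes on $I$} if
$P[I]=0$. Complexity is counted in field operations, $\tilde O$ hides
logarithmic factors, and $\omega\leq3$ is a feasible exponent of matrix
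multiplication.

\subsection{Linear Networks}\label{sec:model}

A network has at most $n$ \emph{coders} with distinct identities in $[n]$,
a sink, and slots with labels in $[N]$. Coders $1,\dots,L$ are sources and
the others are relays. Source $s$ has a message of $k_s$ symbols of $\ff$.
Coder $v$ offers a packet $x_v[i]$ in slot $i$.

A \emph{reception} consists of a slot $i$, a coefficient vector
$h\in\ff^n$, and an owner, which is a relay or the sink. The owner obtains
$\sum_v h_vx_v[i]$. A coder that is silent or out of range has coefficient
zero. There are at most $M$ receptions, and we assume the following.
\begin{itemize}
\item[(a)] A relay owns at most one reception per slot. In such a slot, its
own coefficient is zero in every reception.
\item[(b)] The relation ``$v$ has a nonzero coefficient in a reception of
$b$'' has no cycle.
\end{itemize}

Without relays, this is the \emph{linear multiple-access channel} (MAC) of
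\cite{yang14}. The coefficient vectors of slot $i$ are then the columns of
its transfer matrix $H_i$. A wired acyclic network is obtained by giving
each link its own slot, labelled for example by its tail and port number.

A scheme is \emph{oblivious} if the operation of a coder depends only on
its identity, the labels of its slots, its own message size, and the global
parameters $L,n,N,M,\epsilon$. An oblivious scheme serves any number of
sinks at once, so we consider just one. As in \cite{yang14}, the sink knows
the message sizes and, unless stated otherwise, the coefficients.

\subsection{Performance Bounds}

Let $\Omega$ be a set of coders. In slot $i$, take the coefficient vectors
of the receptions whose owners are not in $\Omega$, and restrict them to
the coordinates in $\Omega$. Let $\cut_i(\Omega)$ be their rank, and put
$\cut(\Omega)=\sum_i\cut_i(\Omega)$. In a wired network this is the number
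of links leaving $\Omega$. In a linear MAC it is $\sum_i\rk(H_i^\Omega)$,
where $H_i^\Omega$ consists of the rows indexed by $\Omega$. Write
$k(\Omega)$ for the sum of $k_s$ over the sources in $\Omega$, and define
$K(\Omega)$ likewise for positive integers $K_s$.

Fix the messages outside $\Omega$. By (b), everything observed outside
$\Omega$ is then a function of $\cut(\Omega)$ packets. Hence every
zero-error scheme, linear or not, satisfies $k(\Omega)\leq T\cut(\Omega)$.
If source $s$ has $K_s$ input packets, this is the \emph{cut-set bound}
\begin{equation}\label{eq:cut}
 K(\Omega)\leq\cut(\Omega)\quad\text{for every $\Omega$ containing a source.}
\end{equation}
Suppose that an adversary who knows everything may replace $z$ receptions.
For wired networks and positive rates, the capacity region is then given by
the network Singleton bound $K(\Omega)+2z\leq\cut(\Omega)$ \cite{dika11}.

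\begin{remark}
The model includes nodes that alternate between listening and talking, in
networks with cycles. Such a node opens a new relay for each packet it
receives, and transmits the sum of the packets of the coders it already
holds. No capacity is lost in this way. If $\Omega$ contains a coder of
some node, we may add all relays opened by that node in the same or a later
slot. This only duplicates coordinates and removes receptions from the cut,
so $\cut(\Omega)$ does not increase. For sets closed in this sense, the
converse above applies to every causal scheme.
\end{remark}

\section{BRS Codes for the Linear MAC}

\subsection{Encoding}\label{sec:enc}

Assume $T>n$ and $Q>nNT$, where $n=L$ in this section. Put
\[
 a_v=(v-1)NT,\qquad I_i=\{(i-1)T,\dots,iT-1\}.
\]
Source $s$ has $k_s\leq NT$ message symbols. It regards them as the
coefficients of $f_s\in\ff[x]_{<k_s}$, sets $P_s=x^{a_s}f_s$, and sends
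$P_s[I_i]$ in slot $i$. The bound $N$ costs only $\log N$ bits in the
symbol size, so the code is rateless for practical purposes.

\subsection{Analysis}

\begin{theorem}\label{thm:mac}
Suppose that every nonempty $S\subset[L]$ satisfies
\begin{equation}\label{eq:mac}
 \sum_{s\in S}(k_s-1)<(T-|S|+1)\sum_i\rk(H_i^S).
\end{equation}
Then the sink recovers all messages in $\tilde O(L^{\omega-1}TB)$
operations, where $B$ is the number of received packets. In particular, the
code with $k_s=(T-L+1)K_s$ is decodable for every sequence of transfer
matrices satisfying \eqref{eq:cut}.
\end{theorem}

The following form of the folded Wronskian argument of \cite{gk16} is used
throughout the paper.

\begin{lemma}\label{lem:roots}
Let $P_j\in x^{c_j}\ff[x]_{<d_j}$, $j\in[\ell]$, be nonzero polynomials with
distinct degrees less than $Q-1$. Let $J_1,J_2,\dots$ be disjoint intervals
of $w$ integers in $[0,Q-2]$. Let $\rho_i$ be the dimension of the space of
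polynomials in the span of the $P_j$ that vanish on $J_i$. Then
\[
 (w-\ell+1)\sum_i\rho_i\leq\sum_{j}(d_j-1).
\]
\end{lemma}
\begin{IEEEproof}
Assume $w\geq\ell$, since otherwise there is nothing to prove. Let
\[
 C(x)=\det\bigl(P_j(\gamma^ex)\bigr)_{0\leq e<\ell,\ j\in[\ell]}.
\]
The coefficient of $x^{\sum_j\deg P_j}$ in $C$ is a nonzero multiple of the
Vandermonde determinant of the distinct elements $\gamma^{\deg P_j}$. So
$C\neq0$. Moreover, $C$ is a power of $x$ times a polynomial of degree at
most $\sum_j(d_j-1)$.

A change of basis of the span multiplies $C$ by a nonzero constant. Choose
a basis in which $\rho_i$ elements vanish on $J_i$. If
$\{t,\dots,t+\ell-1\}\subset J_i$, the corresponding $\rho_i$ columns are
divisible by $x-\gamma^t$. Thus $\gamma^t$ is a root of multiplicity at
least $\rho_i$. Each interval contains $w-\ell+1$ such $t$, and all these
roots are distinct and nonzero.
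\end{IEEEproof}

\subsection{Decoding}

The equations at the sink form an interpolation problem, for which fast
algorithms are available.

\begin{lemma}\label{lem:solve}
Consider $p>n$ equations $\sum_{v=1}^ne_{j,v}f_v(\alpha_j)=y_j$ in unknowns
$f_v\in\ff[x]_{<k_v}$. If there is exactly one solution, it can be found in
$\tilde O(n^{\omega-1}p)$ operations.
\end{lemma}
\begin{IEEEproof}
The vectors $(f_0,\dots,f_n)\in\ff[x]^{n+1}$ with
$\sum_{v\geq1}e_{j,v}f_v(\alpha_j)=y_jf_0(\alpha_j)$ for all $j$ form a
module. Put $k_0=1$ and define the shifted degree of a vector as
$\max_v(\deg f_v-k_v+1)$. By \cite{jnsv16}, a reduced basis of such a
module, for any shift and any points $\alpha_j$, can be computed
deterministically in $\tilde O(n^{\omega-1}p)$ operations. A reduced basis
contains a nonzero vector of least shifted degree. By uniqueness, the
vectors of shifted degree at most zero are the scalar multiples of
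$(1,f_1,\dots,f_n)$, where $(f_v)$ is the solution.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:mac}]
Let $(P_s)$ be the difference of two distinct message tuples that give the
same receptions, and let $S=\{s:P_s\neq0\}$. The $P_s$, $s\in S$, lie in
disjoint bands, so they have distinct degrees and are independent. For each
column $h$ of $H_i$, the polynomial $\sum_sh_sP_s$ vanishes on $I_i$. Hence
$\rho_i\geq\rk(H_i^S)$, and Lemma~\ref{lem:roots} contradicts
\eqref{eq:mac}. Each received symbol is an equation
$\sum_sh_s\gamma^{ta_s}f_s(\gamma^t)=y$, so Lemma~\ref{lem:solve} applies
with $p=TB$.
\end{IEEEproof}

\begin{remark}
Encoding is also quasi-linear, by fast evaluation \cite{vzgg}. With
$1500$-byte packets and $Q=2^{32}$, we have $T=375$. The rate loss is then
$0.27\%$ for two users and $0.53\%$ for three, on every channel. The
appendix shows that the factor $T-L+1$ is sharp in a natural sense.
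\end{remark}

\section{BRS Codes for Networks}

\subsection{The Relay Rule}

Sources encode as in Section~\ref{sec:enc}. Consider a relay $b$ with $m_b$
receptions. By (a), they lie in distinct slots, so they prescribe values at
$Tm_b$ distinct nonzero points. The relay computes the unique polynomial
\[
 P_b\in x^{a_b}\ff[x]_{<Tm_b}
\]
such that $P_b[I_i]$ is the packet it received in slot $i$, for each of
these slots. Afterwards it offers $P_b[I_j]$ in any slot $j$ in which it
transmits. This rule is linear and oblivious, and takes quasi-linear time
\cite{vzgg}.

\subsection{Analysis}

\begin{theorem}\label{thm:net}
Suppose that every set $\Omega$ of coders containing a source satisfies
\begin{equation}\label{eq:net}
 k(\Omega)\leq(T-n+1)\cut(\Omega)-(n-1)M.
\end{equation}
Then the sink recovers all messages in $\tilde O(n^{\omega-1}TM)$
operations. In particular, let $0<\epsilon<1$ and
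$T\geq n(M+1)/\epsilon$. Then the choice $k_s=(T-n+1)K_s-(n-1)M$ gives
$k_s\geq(1-\epsilon)TK_s$, and is decodable on every network satisfying
\eqref{eq:cut}.
\end{theorem}
\begin{IEEEproof}
The sink treats the polynomials of all coders as unknowns. A reception in
slot $i$ with coefficient vector $h$ gives the equations
\begin{equation}\label{eq:sys}
 \Bigl(\sum_vh_vP_v-P_b\Bigr)[I_i]=0
 \qquad\text{or}\qquad
 \Bigl(\sum_vh_vP_v\Bigr)[I_i]=y,
\end{equation}
according as its owner is the relay $b$ or the sink. Here $y$ is the
observed packet. By Lemma~\ref{lem:solve}, it suffices to show that the
homogeneous system has no nonzero solution.

Suppose that $(P_v)$ is one, and let $\Omega=\{v:P_v\neq0\}$. If all source
polynomials were zero, then by (b) every relay would interpolate zeros. So
$\Omega$ contains a source.

Fix a slot $i$, and express the polynomials in \eqref{eq:sys} in the basis
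$(P_v)_{v\in\Omega}$. Those belonging to owners outside $\Omega$ span a
space of dimension $\cut_i(\Omega)$. A reception owned by a relay
$b\in\Omega$ gives a polynomial that involves $P_b$. By (a), no other
polynomial of this slot involves $P_b$. So each such reception adds one
dimension. All these polynomials vanish on $I_i$. Summing over the slots
gives
\[
 \sum_i\rho_i\geq\cut(\Omega)+\mu,\qquad
 \mu=\sum_{\text{relays }b\in\Omega}m_b\leq M.
\]
Lemma~\ref{lem:roots} now yields
\[
 (T-n+1)\bigl(\cut(\Omega)+\mu\bigr)\leq k(\Omega)+T\mu-|\Omega|.
\]
Thus $k(\Omega)>(T-n+1)\cut(\Omega)-(n-1)M$, contrary to \eqref{eq:net}.

For the last claim, the stated $k_s$ satisfy \eqref{eq:net} whenever
\eqref{eq:cut} holds, and
$TK_s-k_s=(n-1)(K_s+M)\leq n(M+1)K_s\leq\epsilon TK_s$.
\end{IEEEproof}

\begin{remark}
The degree of a relay polynomial is paid for, up to a lower-order term, by
the roots that its own receptions supply. This is why the depth of the
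network does not appear in \eqref{eq:net}. In a wired network, the sink can
learn the relevant topology from a header listing the upstream links. Such
a header has $O(M)$ symbols.
\end{remark}

\section{Adversarial Errors}

A corrupted packet spreads through a network, but its effect at the sink
has low rank \cite{silva08}. We therefore study the channel
\begin{equation}\label{eq:chan}
 Y=\sum_{s=1}^LA_sX_s+E,\qquad \rk E\leq z.
\end{equation}
Source $s$ sends an $r\times\tau$ matrix $X_s$, and the $A_s$ are arbitrary
matrices with $r$ columns. Let $A=[A_1,\dots,A_L]$ and
$A_S=[A_s,s\in S]$. We say that $A$ has \emph{margin} $\Delta$, an integer
at least zero, if
\[
 \rk A_S\geq K(S)+\Delta\quad\text{for every nonempty }S\subset[L].
\]
This implies $K_s+\Delta\leq r$.

\subsection{The Outer Code}

Each source simulates $r$ relays, one for each row of $X_s$. Put
\[
 \nu=L(r+1),\qquad m=2\nu r,\qquad \eta=4\nu rm,
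\]
and assume $\tau>\eta$ and $Q>2\nu r\tau$. There are $\nu$ bands, indexed by
the sources $s$ and the pairs $(s,j)\in[L]\times[r]$. Their offsets $c_v$
are the distinct multiples of $2r\tau$ in $[0,2\nu r\tau)$. Let
$J_j=\{j\tau,\dots,(j+1)\tau-1\}$ for $0\leq j\leq r$.

The message space of source $s$ is
\[
 \PP_s=x^{c_s}\ff[x]_{<k_s},\qquad k_s=K_s\tau-\eta .
\]
Put $k_{s,j}=\tau$. For $P\in\PP_s$ and $j\in[r]$, let $\pi_{s,j}P$ be the
unique element of $x^{c_{s,j}}\ff[x]_{<\tau}$ that agrees with $P$ on $J_j$.
Row $j$ of $X_s(P)$ is $(\pi_{s,j}P)[J_0]$. For a message tuple
$u\in\PP=\bigoplus_s\PP_s$, write $\Phi(u)=\sum_sA_sX_s(u_s)$.

\begin{theorem}\label{thm:outer}
Suppose that $A$ has margin $\Delta$.
\begin{itemize}
\item[i)] Every nonzero $u\in\PP$ has $\rk\Phi(u)>\Delta$.
\item[ii)] Let $1\leq z<\Delta$. Given $A$ and $Y$, one can compute in
polynomial time an affine subspace of $\PP$, possibly empty, that has
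dimension less than $z/(\Delta-z)$ and contains every $u$ with
$\rk(Y-\Phi(u))\leq z$.
\end{itemize}
In particular, if $\Delta\geq2z$, the messages are recovered from
\eqref{eq:chan} in polynomial time.
\end{theorem}

We first bound the rows spanned by a small space of codewords. We then use
an interpolation step to confine the messages to such a space.

\subsection{Row Spaces of Codewords}

For a subspace $U\subset\PP$, let $U_s$ be its projection to $\PP_s$ and
let $d_s=\dim U_s$. Let $\row(U)$ be the span of all rows of all matrices
$\Phi(u)$, $u\in U$. We also need a formal version of this space. Define
\[
 \mathcal F(U)=\operatorname{span}\bigl\{(pA_s\otimes u_s)_{s\in[L]}:
 p\text{ a row vector},\ u\in U\bigr\}
 \subset\bigoplus_s\ff^r\otimes U_s .
\]

\begin{lemma}\label{lem:formal}
If $A$ has margin $\Delta$, then
$\dim\mathcal F(U)\geq\Delta\dim U+\sum_sK_sd_s$.
\end{lemma}
\begin{IEEEproof}
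Extending scalars changes no dimension, so we may work over an infinite
field. Rado's theorem \cite{rado42} states that one can choose $\kappa_s$
vectors from each of $L$ subspaces, all independent, if every subfamily $S$
spans at least $\sum_{s\in S}\kappa_s$ dimensions. Apply it to the column
spaces of the $A_s$, with the demand $K_t$ raised by $\Delta$ for one index
$t$. We obtain $r\times K_s$ matrices $G_s$ and an $r\times\Delta$ matrix
$B_t$ such that
\begin{equation}\label{eq:rado}
 [A_1G_1,\dots,A_LG_L,A_tB_t]\quad\text{has full column rank.}
\end{equation}
This is a nonempty Zariski-open condition. So one choice of the $G_s$ works
for all $t$.

Let $Z=\{p:pA_sG_s=0\text{ for all }s\}$. By \eqref{eq:rado}, each map
$p\mapsto pA_t$ has rank at least $\Delta$ on $Z$. All these maps are
therefore injective on a generic $\Delta$-dimensional subspace of $Z$. Let
$p_1,\dots,p_\Delta$ be a basis of such a subspace.

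Multiplying by the $G_s$ gives a linear map
$\Psi:\mathcal F(U)\to\bigoplus_s\ff^{K_s}\otimes U_s$. It is onto, since
by \eqref{eq:rado} we can prescribe $pA_sG_s$ for one $s$ and make it zero
for the others. Its kernel contains
\[
 \Bigl(\sum_{j=1}^{\Delta}p_jA_s\otimes u^{(j)}_s\Bigr)_{s\in[L]}
 \qquad\text{for all }u^{(1)},\dots,u^{(\Delta)}\in U.
\]
For each $s$ the vectors $p_jA_s$ are independent, so this element is zero
only if all $u^{(j)}$ are zero. Hence $\dim\ker\Psi\geq\Delta\dim U$.
\end{IEEEproof}

\begin{lemma}\label{lem:expand}
If $A$ has margin $\Delta$ and $0<\sum_sd_s\leq m$, then
$\dim\row(U)>\Delta\dim U$.
\end{lemma}
\begin{IEEEproof}
Put $\delta=\sum_sd_s$ and $d_{s,j}=\dim\pi_{s,j}U_s$. Let $\mathcal V$ be
the direct sum of all the spaces $U_s$ and $\pi_{s,j}U_s$. It has dimension
$\ell\leq(r+1)m<\tau$, and a basis of polynomials with distinct degrees,
each lying in one band. Let $\rho_j$ be the dimension of the subspace of
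$\mathcal V$ that vanishes on $J_j$.

For $j\geq1$, the polynomials $P-\pi_{s,j}P$ with $P\in U_s$ vanish on
$J_j$. Hence $\rho_j\geq\delta$.

For $j=0$, identify $\bigoplus_s\ff^r\otimes U_s$ with
$\bigoplus_{s,j}U_s$, and map it into $\mathcal V$ by the maps $\pi_{s,j}$.
The kernel has dimension $r\delta-\sum_{s,j}d_{s,j}$. Evaluating the image
of $\mathcal F(U)$ on $J_0$ gives exactly $\row(U)$. Hence
\[
 \rho_0\geq\dim\mathcal F(U)-r\delta+\sum_{s,j}d_{s,j}-\dim\row(U).
\]

Suppose that $\dim\row(U)\leq\Delta\dim U$. By Lemma~\ref{lem:formal},
\[
 \sum_{j=0}^r\rho_j\geq\rho:=\sum_{s,j}d_{s,j}+\sum_sK_sd_s,
 \qquad\text{and}\qquad\rho\leq2r\delta .
\]
Lemma~\ref{lem:roots} gives
$(\tau-\ell)\rho\leq\tau\sum_{s,j}d_{s,j}+\sum_sk_sd_s=\tau\rho-\eta\delta$.
So $\eta\leq2r\ell\leq2r(r+1)m$, contrary to the definition of $\eta$.
\end{IEEEproof}

\subsection{Interpolation}

\begin{lemma}\label{lem:interp}
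Suppose that $A$ has margin $\Delta>z$. One can compute in polynomial time
$u^0\in\PP$ and subspaces $\GG_s\subset\PP_s$ with
$\sum_s\dim\GG_s\leq m$, such that every $u$ with $\rk(Y-\Phi(u))\leq z$
lies in $u^0+\bigoplus_s\GG_s$.
\end{lemma}
\begin{IEEEproof}
Assume that such a $u$ exists, since otherwise any output is correct. Let
$D=\lfloor z\tau/(m+1)\rfloor$. As $z<r$, we have $\nu D\leq\tau/2$. Let
$J_j^-$ consist of the first $\tau-m$ elements of $J_j$. Consider operators
\[
 (\Lambda P)(x)=\sum_{e=0}^m\lambda_e(x)P(\gamma^ex),\qquad
 \deg\lambda_e\leq D.
\]
Such an operator maps $x^{c}\ff[x]_{<k}$ into $x^{c}\ff[x]_{<k+D}$. It acts
on a row $y$ indexed by $J_0$ by
$(\Lambda y)_t=\sum_e\lambda_e(\gamma^t)y_{t+e}$ for $t\in J_0^-$. Then
$\Lambda(P[J_0])=(\Lambda P)[J_0^-]$.

The decoder finds $\Lambda\neq0$ and polynomials
$G_v\in x^{c_v}\ff[x]_{<k_v+D}$, one for each band, that solve the linear
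system
\begin{equation}\label{eq:key}
 G_{s,j}[J_j^-]=G_s[J_j^-]\quad\text{for all }s,j,\qquad
 \Lambda Y=\sum_sA_s\bigl(G_{s,j}[J_0^-]\bigr)_{j\in[r]} .
\end{equation}
Here $\Lambda$ acts on each row of $Y$.

Fix any $u$ such that $E=Y-\Phi(u)$ has rank at most $z$. Put $P_s=u_s$ and
$P_{s,j}=\pi_{s,j}u_s$. The equation $\Lambda E=0$ imposes at most $z\tau$
conditions on $(m+1)(D+1)>z\tau$ coefficients. Any nonzero solution,
together with $G_v=\Lambda P_v$, solves \eqref{eq:key}. So the decoder does
find a solution.

We claim that \emph{every} solution satisfies $G_s=\Lambda P_s$ for all
sources $s$. Put $R_v=G_v-\Lambda P_v$, and let
\[
 S=\{s:R_s\neq0\},\qquad \mathcal A=\{(s,j):R_{s,j}\neq0\}.
\]
Suppose that $S\neq\emptyset$. We apply Lemma~\ref{lem:roots} to the
nonzero $R_v$, which still lie in disjoint bands, and to the intervals
$J_j^-$.

For $j\geq1$, the nonzero polynomials among the $R_s-R_{s,j}$ are
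independent and vanish on $J_j^-$. Over all $j\geq1$, they contribute
$r|S|+|\mathcal A\setminus(S\times[r])|$ to $\sum_j\rho_j$.

For $j=0$, every $p$ with $pE=0$ gives a polynomial
$\sum_{s,j}(pA_s)_jR_{s,j}$ that vanishes on $J_0^-$. These $p$ form a space
of codimension at most $z$. The columns of $A$ indexed by $\mathcal A$ have
rank at least $\rk A_S-|(S\times[r])\setminus\mathcal A|$. So
\[
 \rho_0\geq K(S)+\Delta-z-|(S\times[r])\setminus\mathcal A|.
\]
Adding the contributions gives $\sum_j\rho_j\geq|\mathcal A|+K(S)+1$. By
Lemma~\ref{lem:roots},
\[
 (\tau-m-\nu)\bigl(|\mathcal A|+K(S)+1\bigr)
 \leq\tau\bigl(|\mathcal A|+K(S)\bigr)-\eta+\nu D .
\]
Since $|\mathcal A|+K(S)+1\leq2\nu$ and $\nu D\leq\tau/2$, this implies
$\eta+\tau/2\leq2\nu(m+\nu)\leq\eta$. This contradiction proves the claim.

The decoder now takes any $u^0\in\PP$ with $\Lambda u^0_s=G_s$ for all $s$,
and sets $\GG_s=\{P\in\PP_s:\Lambda P=0\}$. It remains to bound the
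dimensions. Let $D'$ be the largest degree of a $\lambda_e$. Put
$g(y)=\sum_e\lambda_{e,D'}y^e$, where $\lambda_{e,D'}$ is the coefficient
of $x^{D'}$ in $\lambda_e$. This is a nonzero polynomial of degree at most
$m$. If $P\neq0$ and $\Lambda P=0$, the top coefficient of $\Lambda P$ shows
that $g(\gamma^{\deg P})=0$. So the nonzero elements of
$\bigoplus_s\GG_s$ have at most $m$ different degrees, and this space has
dimension at most $m$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:outer}}

We use the following result \cite{iqs18,hh21}. Given a basis of a linear
space $\mathcal B$ of matrices over a finite field, one can find in
deterministic polynomial time a subspace $V'$ that maximizes
$\dim V'-\dim\mathcal BV'$. Here $\mathcal BV'$ is the span of the images of
$V'$ under the matrices of $\mathcal B$.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:outer}]
Part i) is Lemma~\ref{lem:expand} for a one-dimensional $U$, since
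$L\leq m$.

For ii), take $u^0$ and $\GG=\bigoplus_s\GG_s$ from Lemma~\ref{lem:interp}.
On $\hat\GG=\ff\oplus\GG$, define the linear map
\[
 \Theta(c,u)=c\bigl(Y-\Phi(u^0)\bigr)-\Phi(u).
\]
For a subspace $V\subset\hat\GG$, let $\row(V)$ be the span of the rows of
the matrices in $\Theta(V)$. On subspaces of $\GG$ this agrees with the
earlier definition. Put
\[
 \varphi(V)=\Bigl(z+\frac1{m+1}\Bigr)\dim V-\dim\row(V).
\]

A maximizer of $\varphi$ can be found in polynomial time. To see this, let
$\alpha=(m+1)z+1$ and $\beta=m+1$, and let $\Theta_i$ be the map giving row
$i$ of $\Theta$. Let $\mathcal B$ be spanned by the maps
$\Theta_i\otimes F$, where $F:\ff^\alpha\to\ff^\beta$ is linear. For
$V'\subset\hat\GG\otimes\ff^\alpha$, let $V$ be the smallest subspace with
$V'\subset V\otimes\ff^\alpha$. Then
$\mathcal BV'=\row(V)\otimes\ff^\beta$. So a maximizing $V'$ has the form
$V^*\otimes\ff^\alpha$, where $V^*$ maximizes $\varphi$.

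Suppose that $\rk(Y-\Phi(u^0+u))\leq z$ for some $u\in\GG$. Then
$(1,u)\in V^*$, because adjoining this vector would otherwise raise the
dimension by one and $\dim\row$ by at most $z$, and so increase $\varphi$.
The decoder therefore outputs $\{u^0+u:(1,u)\in V^*\}$, unless its
dimension exceeds the claimed bound, in which case it outputs the empty
set.

It remains to check the bound when such a $u$ exists. The line through
$(1,u)$ has $\varphi>0$, so $\varphi(V^*)>0$. Let $U=V^*\cap\GG$ and
$d=\dim U$, so that $\dim V^*=d+1\leq m+1$. If $d=0$, we are done.
Otherwise Lemma~\ref{lem:expand} applies to $U$, and
\[
 \Delta d+1\leq\dim\row(V^*)
 <\Bigl(z+\frac1{m+1}\Bigr)(d+1)\leq z(d+1)+1 .
\]
Hence $d<z/(\Delta-z)$.
\end{IEEEproof}

\subsection{Networks with Errors}

\begin{theorem}\label{thm:err}
Fix $q$. For all $L,n,N,M$ and $0<\epsilon<1$ there is an explicit
oblivious scheme with the following properties. Its field size, packet
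length and encoding time are polynomial in $n,N,M$ and $1/\epsilon$. Source
$s$ sends a message of at least $(1-\epsilon)K_s$ packets. Suppose that at
most $z\geq1$ receptions are corrupted, and that for an integer
$\Delta\geq2z$,
\[
 K(\Omega)+\Delta\leq\cut(\Omega)
 \quad\text{for every $\Omega$ containing a source.}
\]
\begin{itemize}
\item[i)] A sink that knows the network recovers all messages in polynomial
time.
\item[ii)] A sink that knows nothing about the topology or the coefficients
recovers all messages in polynomial time multiplied by
$Q^{\,z/(\Delta-2z+\epsilon/4)}$.
\end{itemize}
\end{theorem}

\begin{remark}
The time in ii) is polynomial on the whole region $\Delta=2z$ when $z$ and
$\epsilon$ are fixed. It is also polynomial for all $z$ and $\epsilon$ when
$\Delta\geq(2+c)z$ for a fixed $c>0$. The exponent never depends on the
number of sources.
\end{remark}

\begin{IEEEproof}
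Use the BRS network code with $T=\lceil12nM/\epsilon\rceil$. Let each source
feed in an arbitrary polynomial $f_s$ with $r=NT$ coefficients. The symbols
at the sink are then a linear function of these coefficients, with matrices
$A_s$. Put
\[
 T_0=T-n+1,\quad e=\lceil\epsilon T/4\rceil,\quad
 K'_s=T_0K_s-2(n-1)M-e,\quad \Delta'=T\Delta+e .
\]
The choice of $T$ gives $K'_s\geq(1-\epsilon/2)TK_s$.

We claim that $A$ has margin $\Delta'$ with respect to the $K'_s$. Fix a
nonempty $S\subset[L]$. Give each $s\in S$ the message size $K'_s$, add
$\Delta'$ to one of these sizes, and give size zero to the other sources.
If $\Omega$ meets $S$, then $\Delta\leq\cut(\Omega)\leq M$ gives
\[
 k(\Omega)\leq T_0\bigl(K(\Omega)+\Delta\bigr)+(n-1)\Delta-2(n-1)M
 \leq T_0\cut(\Omega)-(n-1)M .
\]
For $\Omega=\{s\}$ this also shows that each size is at most $r$. If
$\Omega$ contains only other sources, \eqref{eq:net} holds because
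$T_0\geq(n-1)M$. By Theorem~\ref{thm:net}, $A_S$ is injective on a space of
dimension $K'(S)+\Delta'$. This proves the claim.

Now take the outer code with parameters $r$, $K'_s$ and
$\tau=\lceil4\eta/\epsilon\rceil$. Let $Q$ be the least power of $q$ that
is large enough for both codes. Let $X$ be the $Lr\times\tau$ matrix
obtained by stacking the $X_s$. As in \cite{silva08}, prepend an identity
matrix, so that source $s$ holds its $r$ rows of $[I_{Lr},X]$. Send each
column through its own copy of the network code. A packet then has
$T(\tau+Lr)$ symbols. Since $Lr\leq\eta\leq\epsilon\tau/4$, the
$K'_s\tau-\eta$ message symbols of source $s$ fill at least
$(1-\epsilon)K_s$ packets.

A corrupted reception adds a matrix with $T$ rows, on which the relays act
by left multiplication. So the sink observes
\[
 [Y_0,Y]=[A,AX]+[E_0,E],\qquad \rk[E_0,E]\leq z':=zT .
\]
Since $\Delta'\geq2z'$, part i) follows from Theorem~\ref{thm:outer}.

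For ii), the sink uses $Y_0=A+E_0$ in place of $A$. This matrix has margin
$\Delta'-z'>z'$, and $Y-Y_0X=E-E_0X$ has rank at most $z'$.
Theorem~\ref{thm:outer} returns an affine space that contains the messages
and has dimension less than
\[
 \frac{z'}{\Delta'-2z'}\leq\frac{z}{\Delta-2z+\epsilon/4}.
\]
The sink searches this space for a codeword $X'$ with
$\rk(Y-Y_0X')\leq z'$. For any such $X'$, the matrix
\[
 A(X-X')=(Y-Y_0X')-(E-E_0X')
\]
has rank at most $2z'\leq\Delta'$. By Theorem~\ref{thm:outer}~i), the
message found is the one that was sent.
\end{IEEEproof}

\section{Concluding Remarks}

The cut-set bound of a linear network can be approached without randomness
and without knowledge of the topology. It suffices to give each node its
own band of exponents. For NCMA, this yields the decoding threshold of
random linear codes, less $L-1$ symbols per packet, with a worst-case
guarantee and quasi-linear complexity.

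Three limitations remain. BRS codes need extension-field arithmetic, whereas
LC fountain decoding is essentially a linear number of additions. Our
packets grow polynomially with the network, by a large polynomial in
Theorem~\ref{thm:err}, and we do not know how much growth is necessary.
Finally, we do not know whether the search in Theorem~\ref{thm:err}~ii) can
be avoided when $\Delta=2z$ and $z$ is large.

\appendix[Sharpness of the Factor $T-L+1$]

Suppose that each of $N$ slots delivers one nonzero combination. The proof
of Theorem~\ref{thm:mac} shows that two message tuples differing at every
user cannot be confused if $\sum_s(k_s-1)<N(T-L+1)$. This remains true over
every extension of $\ff$. No linear code has a better guarantee of this
kind.

\begin{proposition}
Let $T\geq L$. Let each user $s$ encode $k_s\geq1$ symbols into $N$ packets
by an arbitrary linear map, and suppose that
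$\sum_s(k_s-1)\geq N(T-L+1)$. Then, over some finite extension of $\ff$,
there are $L$ nonzero messages whose $L$ packets are linearly dependent in
every slot.
\end{proposition}
\begin{IEEEproof}
Work on $\mathcal X=\prod_s\mathbb P^{k_s-1}$ over the algebraic closure.
Its Chow ring is $\mathbb Z[\xi_1,\dots,\xi_L]/(\xi_s^{k_s})$. Slot $i$
defines a bundle map $\bigoplus_s\mathcal O(-\xi_s)\to\mathcal O^{T}$. Let
$\mathcal D_i$ be the locus where this map is not injective. By the
Thom--Porteous formula \cite[Thm.~14.4]{fulton}, the complete homogeneous
symmetric polynomial $h_{T-L+1}(\xi)$ is represented by a class supported on
$\mathcal D_i$. If the $\mathcal D_i$ had no common point,
$h_{T-L+1}(\xi)^N$ would be zero in the Chow ring. But this power contains
every monomial of degree $N(T-L+1)$ with a positive coefficient. By
hypothesis, one of these monomials has all its exponents below the
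corresponding $k_s$, and so is nonzero in the ring.
\end{IEEEproof}

\end{document}
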